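# Exciton binding and the exact single-layer phase boundary in triple-layer quantum Hall systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Coulomb triple-layer system at total filling factor $\nu_T=1$, in the lowest Landau level and without tunneling, using bounds on its exact ground-state energy. We prove that the Hartree-Fock boundary of the single-layer state is incorrect at every layer separation $d>0$: oppositely directed interlayer excitons bind, and the outer layers begin to fill before the Hartree-Fock line is reached. For $d/\ell\to0$ the displacement of the boundary is $\exp\{-[\frac23\sqrt{2/\pi}+o(1)]\,\ell/d\}$ in units of the Coulomb energy. No cluster of fewer than $(\ell/d)^{5/4}$ excitons accounts for this displacement. We also prove that the triple-layer region survives quantum fluctuations in this limit, with the Hartree-Fock layer fillings and local interlayer coherence.

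## I. INTRODUCTION

Electrons confined to one Landau level have no kinetic energy, so there is usually no small parameter to justify a mean-field treatment of their interactions. Quantum Hall ferromagnets are an exception. When the interaction does not distinguish between the components, a Slater determinant is an exact ground state at $\nu_T=1$ [1]. If the components are layers, this symmetry is lost at any separation $d>0$. Ground states at nonzero $d$ are known mainly from the Hartree-Fock (HF) approximation and from numerical work. A recent survey of the double-layer problem stresses the lack of controlled results beyond HF theory [2].

The triple-layer phase diagram was constructed by Hanna and MacDonald [3]. As the middle-well energy $\epsilon_b$ is raised, their HF ground state passes from a filled middle layer, through a coherent triple-layer state, to a double-layer state. Their time-dependent HF analysis finds the triple-layer state stable next to the single-layer boundary. Later work developed effective field theories of the coherent state [4] and used the density-matrix renormalization group at equal layer fillings [5]. To our knowledge, none of the boundaries has been determined for the many-body Hamiltonian.

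In this paper we treat the single-layer boundary without approximation. Electrons leave the middle layer as excitons with dipole moments pointing up or down. Antiparallel dipoles attract at long range, and in zero-field trilayers this produces crystals and droplets when the exciton motion is treated classically [6,7]. In a two-dimensional Bose mixture, Petrov and Astrakharchik showed within Bogoliubov theory that interspecies attraction produces a self-bound liquid [8]. We find that their mechanism governs the quantum Hall boundary at small $d$. The Coulomb interaction itself places the excitons close to the mean-field collapse threshold. The main difficulty is that excitons are composites of fermions, so a lower bound on the energy cannot assume that they are bosonic or dilute.

In Sec. II we define the model and state the results. Section III gives the exciton parameters, and Sec. IV constructs bound states. In Sec. V we derive inequalities, valid in every state, that replace the microscopic interaction by a smooth one. Section VI uses them to obtain a matching lower bound on the energy. Section VII treats the triple-layer region, and Sec. VIII contains concluding remarks.

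## II. MODEL FOR TRIPLE-LAYER SYSTEMS

We use the model of Ref. [3]: three equally spaced layers of zero thickness, symmetric gates, spin-polarized electrons in the lowest Landau level (LLL), and no tunneling. Lengths are in units of the magnetic length $\ell$, and energies in units of $e^2/\epsilon_0\ell$. Define

$$X(z)=\int_0^\infty dq\,e^{-q^2/2-qz},\qquad \kappa(z)=z-X(0)+X(z),\qquad \kappa_j=\kappa(jd). \tag{2.1}$$

The HF triple-layer region lies between $\epsilon_b^{\min}=-\kappa_1$ and $\epsilon_b^{\max}=\epsilon_b^{\min}+\frac12(4\kappa_1-\kappa_2)$.

We work on the plane and take the filled middle layer as the vacuum. A state with $n$ excitons has $n$ holes in the middle layer and $n$ electrons in the outer layers, labeled by $\sigma_i=\pm1$.

For an orbital operator $A$, let $\rho(A)=\sum_{jab}A_{ab}c^\dagger_{ja}c_{jb}-\mathrm{tr}A$, where $j=1,2,3$ is the layer. Then $[\rho(A),\rho(B)]=\rho([A,B])$. Let $T_q$ be the magnetic translations, with $T_qT_p=e^{iq\wedge p}T_pT_q$. We write $\rho_q=\rho(T_q)$ and $\int_q=\int d^2q/2\pi$.

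Apart from the Coulomb interactions among electrons and holes, each exciton costs the on-site, electrostatic and exchange energy $-\epsilon_b-d+X(0)$. Separating out the interaction $(r^2+d^2)^{-1/2}$ for all pairs gives the exact Hamiltonian

$$H=\mathcal H-\mu n,\qquad \mu=\epsilon_b-\epsilon_b^{\min},\qquad \mathcal H=H_0+U, \tag{2.2}$$

$$H_0=\frac12\int_q\frac{e^{-qd-q^2/2}}{q}\,\rho_q^\dagger\rho_q, \tag{2.3}$$

$$U=\sum_{\text{hole pairs}}U_d+\sum_{\text{electron pairs}}\Big[U_d-\tfrac12(1-\sigma_i\sigma_j)U_{2d}\Big]. \tag{2.4}$$

Here $U_d(r)=r^{-1}-(r^2+d^2)^{-1/2}$. Let $E_n$ be the infimum of $\mathcal H$ over $n$-exciton states, and set

$$b(d)=\sup_n\,(-E_n/n). \tag{2.5}$$

The Coulomb energy including self-energies is nonnegative, so $b\le X(0)-X(d)$.

For the thermodynamic limit we confine electrons and holes to the disk formed by the first $N$ angular-momentum orbitals. We write $x=n/N$ and let $N\to\infty$.

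If $\mu<-b$, the filled middle layer is the ground state. If $\mu>-b$, some state in finitely many orbitals has $\langle H\rangle<0$. Place copies of it on a sparse lattice and orthonormalize their orbitals. The overlaps are Gaussian in the spacing, and the neutral copies interact at most as $r^{-3}$. The ground-state energy is therefore below $-cN$ for some $c>0$. Since $H\ge-(\mu+b)n$, the filling $x$ stays positive. The exact single-layer boundary is thus

$$\epsilon_b^*=\epsilon_b^{\min}-b(d). \tag{2.6}$$

We prove four statements.

**(A)** For every $d>0$, $E_2<0$. Hence $\epsilon_b^*<\epsilon_b^{\min}$.

**(B)** The displacement obeys

$$\lim_{d\to0}\,d\ln b(d)=-\frac23\sqrt{\frac2\pi}. \tag{2.7}$$

**(C)** For small $d$ and all $n\le d^{-5/4}$, $-E_n/n\le\exp(-d^{-5/4})$. This is negligible compared with $b$.

**(D)** Fix $s$, put $\mu=s(\epsilon_b^{\max}-\epsilon_b^{\min})$, and let $N\to\infty$ and then $d\to0$. For ground states of definite $n$, $x\to x_s=\min\{1,\max\{0,s\}\}$. Moreover, for layers $j\ne l$ and each fixed $m\geq 1$,

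$$\overline{\langle c^\dagger_{j0}c_{l0}\,c^\dagger_{lm}c_{jm}\rangle}\to\nu_j\nu_l,\qquad (\nu_1,\nu_2,\nu_3)=(x_s/2,\,1-x_s,\,x_s/2). \tag{2.8}$$

Here $0$ and $m$ label angular-momentum orbitals about a common center, and the bar averages that center over the disk.

## III. EXCITON PARAMETERS

A single exciton has dispersion [9]

$$\omega(p)=\int_0^\infty dq\,e^{-q^2/2-qd}\,[1-J_0(qp)]\le Dp^2,\qquad D=\tfrac14\sqrt{\pi/2}. \tag{3.1}$$

We will find that slow excitons interact through $\sum_{i\ne j}(g\sigma_i\sigma_j+\delta)\,\delta^{(2)}(r_i-r_j)$, with

$$g=\frac\pi2\kappa_2,\qquad \delta=\frac\pi2(4\kappa_1-\kappa_2). \tag{3.2}$$

The function $\kappa$ is strictly convex and $\kappa(0)=0$, so $g>\delta$. Antiparallel excitons therefore attract at every $d$.

Since $\kappa(z)=\frac12\sqrt{\pi/2}\,z^2-z^3/3+O(z^4)$, for small $d$ we have

$$g\sim\pi\sqrt{\pi/2}\;d^2,\qquad \delta\sim\frac{2\pi}3d^3,\qquad \frac{4\pi D\delta}{g^2}\sim\frac23\sqrt{\frac2\pi}\,\frac1d. \tag{3.3}$$

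The origin of Eq. (2.7) can be seen in second-order perturbation theory. Correlations out to a distance $R$ replace $\delta$ by $\delta-g^2\ln R/(2\pi D)$. This changes sign at $\ln R=2\pi D\delta/g^2$, which suggests $b\sim R^{-2}$. The following sections prove this estimate.

## IV. VARIATIONAL BOUND STATES

The exciton of momentum $p$ has electron-hole wave function $T_p/\sqrt{2\pi}$. States of $n$ distinguishable excitons are thereby identified with functions $\Phi(r_1,\dots,r_n)$.

Fix the labels $\sigma_i$ and take $\Phi$ symmetric in like labels. Antisymmetrizing the holes then also antisymmetrizes like electrons. The physical energy is $\langle\Phi,\mathcal N\mathcal H\Phi\rangle/\langle\Phi,\mathcal N\Phi\rangle$, where $\mathcal N$ is the signed sum of hole permutations.

In this representation $\mathcal H$ is $\sum_i\omega(p_i)$ plus pair scattering. The amplitude for momentum transfer $q$ is $\mathcal W/(2\pi)^2$, with

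$$\mathcal W=\frac{2\pi}{q}e^{-q^2/2}\Big[e^{-qd|\sigma_i-\sigma_j|}e^{i(\alpha_i+\alpha_j)}+e^{-i(\alpha_i+\alpha_j)}-2e^{-qd}\cos(\alpha_i-\alpha_j)\Big]. \tag{4.1}$$

Here $\alpha_i=q\wedge p_i/2$ and $\alpha_j=-q\wedge p_j/2$.

Choose a real normalized function $\varphi$ whose Fourier transform is smooth and supported in the unit disk. Put $\varphi_R(r)=\varphi(r/R)/R$ and $c_\varphi=\int\varphi^4$. For $L>4$ and $R>L^2$, we use

$$\Phi=J\prod_i\varphi_R(r_i),\qquad J=1-A\sum_{i<j}\sigma_i\sigma_j\,u(r_i-r_j), \tag{4.2}$$

where $A>0$, and $\hat u(p)=p^{-2}$ for $L/R<|p|<1/L$ and vanishes otherwise. Then

$$u(0)=\int|\nabla u|^2=\Lambda\equiv\frac1{2\pi}\ln\frac R{L^2},\qquad \int u^2\le \frac{CR^2}{L^2}.$$

The state $\Phi$ is a superposition, with total weight at most $M=1+n^2A\Lambda$, of product wave packets. Each packet has momentum width $1/R$ and momenta below $2/L$.

We first bound the effects of compositeness. A permutation cycle of length $m$ contributes the trace of $2m$ translations. This is $(2\pi)^{1-m}$ times a phase and one momentum-conserving delta function. A scattering event either joins two cycles or is integrated within one, and $\mathcal W$ is bounded and integrable.

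Suppose that a term connects the excitons into $n-k$ groups. Between wave packets it is $O((C/R^2)^k)$, because each group retains only one delta function. There are at most $Cn^{2k+2}$ such terms. For $n\ll R$, all terms with $k\ge2$ therefore sum to $O(M^2n^6R^{-4})$.

For $k=1$, a transposition combined with $\omega$ carries an extra factor $L^{-2}$. The remaining terms are direct and exchange scattering of one pair. Let $\mathcal W_0(q)$ be Eq. (4.1) at $p_i=p_j=0$. Up to $O(1/L)$, these two terms give a contact potential of strength

$$\mathcal W_0(0)-\int_q\mathcal W_0(q)=2(g\sigma_i\sigma_j+\delta).$$

It follows that $\langle\Phi,\mathcal N\Phi\rangle=\|\Phi\|^2+O(M^2n^2/R^2)$ and

$$\langle\Phi,\mathcal N\mathcal H\Phi\rangle\le D\int|\nabla\Phi|^2+\sum_{i\ne j}(g\sigma_i\sigma_j+\delta)\int\delta^{(2)}(r_i-r_j)\,\Phi^2+\frac{CM^2n^6}{R^2L}. \tag{4.3}$$

The integrals are simple. The Fourier support of $u$ is disjoint from those of $\varphi_R^2$ and $|\nabla\varphi_R|^2$. Hence any term vanishes if some coordinate, other than the contact point, occurs in exactly one factor $u$. In particular, $\|\Phi\|^2=1+O(A^2n^2/L^2)$. We also use

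$$|\nabla\Phi|^2\le(1+\eta)|\nabla J|^2\prod\varphi_R^2+(1+\eta^{-1})J^2\Big|\nabla\prod\varphi_R\Big|^2$$

and Young's convolution inequality. The first two terms of Eq. (4.3) are then at most $R^{-2}$ times

$$c_\varphi\sum_{i\ne j}\Big[(g\sigma_i\sigma_j+\delta)(1-A\Lambda\sigma_i\sigma_j)^2+(1+\eta)DA^2\Lambda\Big]+C_\eta n+O(A^2n^4/L^2). \tag{4.4}$$

For (A), take $n=2$, $\sigma_1\sigma_2=-1$ and $A=\eta=1$. The bracket is $(\delta-g)(1+\Lambda)^2+2D\Lambda$, which tends to $-\infty$ with $\Lambda$. Fix $\Lambda$ large and let $L\to\infty$. The energy becomes negative, which proves (A). The logarithmic trial function is the familiar one for weak binding in two dimensions [10].

For small $d$, fix $0<\eta<1/4$ and take $n\simeq d^{-4}$ excitons, half of each kind. Choose

$$A=g/D,\qquad \Lambda=(1+2\eta)D\delta/g^2,\qquad L=e^{1/\sqrt d}.$$

Then $A\Lambda=O(d)$ and $\sum_{i\ne j}\sigma_i\sigma_j=-n$. Expression (4.4) is at most $-\frac13\eta c_\varphi\delta n^2+C_\eta n$, which tends to $-\infty$. All errors containing $1/L$ tend to zero.

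Thus $b\ge1/(nR^2)$, with $\ln R=2\pi\Lambda+2\ln L$. Letting $\eta\to0$ and using Eq. (3.3) gives

$$\liminf_{d\to0}\,d\ln b\ge-\frac23\sqrt{\frac2\pi}. \tag{4.5}$$

## V. LOCAL FERROMAGNETIC ORDER

From now on $d\le1$, $\Psi$ is any normalized $n$-exciton state, and $\mathcal K=\langle H_0\rangle$. Constants are independent of $\Psi$, $n$ and $d$.

### A. Density fluctuations

Let $S_q=\|\rho_q\Psi\|^2$, $\phi_t(q)=t^{-1}e^{-q^2/2t}$ and $h(t)=\int_q\phi_tS_q$. We first show that

$$h(t)\le Ct\,\mathcal K\qquad(t\ge1). \tag{5.1}$$

We use a positivity condition of the $T_2$ type [11], which also appears in the quantum Hall bootstrap [12]. Add the squared norms of the vectors

$$\int_q\phi_t\,(T_qc_j)_a\,\rho_{-q}\Psi\qquad\text{and}\qquad\int_q\phi_t\,(T_qc_j)_a^\dagger\,\rho_q\Psi$$

over all layers $j$ and orbitals $a$. Since $\mathrm{tr}\,T_q^\dagger T_p=2\pi\delta^{(2)}(q-p)$, the sum is

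$$3\int_q\phi_t^2S_q+\int_q\int_p\phi_t(q)\phi_t(p)\,\langle O_1O_2O_3-O_3O_2O_1\rangle,$$

where $O_1=\rho_q$, $O_2=\rho(T_q^\dagger T_p)$ and $O_3=\rho_{-p}$. Now use the identity

$$2(O_1O_2O_3-O_3O_2O_1)=\{[O_1,O_2],O_3\}+\{[O_2,O_3],O_1\}+\{[O_1,O_3],O_2\}.$$

It gives

$$3\int_q\phi_t^2S_q+\int_q\int_p\phi_t(q)\phi_t(p)(1-\cos q\wedge p)(S_q+S_p-S_{q-p})\ge0.$$

Doing the Gaussian integrals, we obtain

$$\int_q\phi_{2t}\,(1-e^{-tq^2/4})S_q\le(2+3/t)\,h(t). \tag{5.2}$$

At $t=1/2$, Eq. (5.2) controls $S_q$ for $|q|\ge1$, while $h(1/2)$ controls it for $|q|\le1$. Hence $h(1)\le Ch(1/2)\le C'\mathcal K$.

For $t\ge1$, Eq. (5.2) gives $h(2t)\le(2+3/t)h(t)+h(1)/2t$. Iteration proves Eq. (5.1) at dyadic $t$. The remaining values follow from $\phi_t\le2\phi_{t'}$ for $t\le t'\le2t$.

### B. Pair counts

Let $\Gamma$ project onto the first $k\geq2$ angular-momentum orbitals about a point $z$. We call these orbitals a patch. Let $\Pi$ project onto the states annihilated by every $\rho(A)$ with $A$ supported in the patch. These are the local ferromagnetic states. They have $k$ electrons in the patch, with an antisymmetric orbital wave function and a symmetric layer wave function.

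The operator $\sum_{a,b<k}\rho(|a\rangle\langle b|)^\dagger\rho(|a\rangle\langle b|)$ is the Casimir operator of $U(k)$. For an integer highest weight $(l_a)$ its eigenvalue is $\sum_al_a^2+\sum_{a<b}(l_a-l_b)$. It is therefore at least $k(1-\Pi)$.

For the translates $A_z$ of any orbital operator,

$$\int d^2z\,\|\rho(A_z)\Psi\|^2=\int d^2q\,|\mathrm{tr}\,T_q^\dagger A|^2S_q. \tag{5.3}$$

For the Casimir operator the weight in Eq. (5.3) is $\mathrm{tr}\,\Gamma T_q\Gamma T_q^\dagger$. Bounding $\Gamma$ by $\sum_ae^{1-a/k}|a\rangle\langle a|$ shows that this weight is at most $Cke^{-cq^2/k}$. Equation (5.1) then gives

$$\int d^2z\,\langle1-\Pi\rangle\le Ck^2\mathcal K. \tag{5.4}$$

Give the outer-layer electrons weights $w_i=1$ or $w_i=\sigma_i$, indicated by a superscript $w=+$ or $w=\sigma$. Let $n_\Gamma$ count these electrons in the patch. Put $\mathcal P=n_\Gamma(n_\Gamma-1)$ and $I_k=\int d^2z\,\langle\mathcal P\rangle$. The operator $\mathcal P$ commutes with $\Pi$.

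Consider $O=\sum_{i\ne j}w_iw_j\,o_{ij}$, where $o$ is a Hermitian two-particle orbital operator in the patch with $\|o\|\le1$. If $o$ has zero trace on antisymmetric pairs, then $\Pi O\Pi=0$. Since $O^2\le4k^2\mathcal P$, Eq. (5.4) gives

$$\Big|\int d^2z\,\langle O\rangle\Big|\le Ck^2\sqrt{\mathcal KI_k}. \tag{5.5}$$

Let $p_m^w$ be the weighted number of ordered electron pairs with relative angular momentum $m$. Set $p=p_1^+$ and

$$\Xi=p+\mathcal K.$$

Let $o^{(m)}$ project onto relative angular momentum $m$, with the center of mass in its lowest state about $z$. It lies in a patch with $k=m+2$, and the corresponding $\langle O\rangle$ integrates over $z$ to $\pi p_m^w$.

Applying Eq. (5.5) to $2/[k(k-1)]-o^{(1)}$ gives

$$I_k\le Ck^8\,\Xi. \tag{5.6}$$

Applying it to $o^{(m)}-o^{(1)}$ gives $|p^w_m-p^w_1|\le Cm^6\sqrt{\mathcal K\Xi}$ for odd $m$. For even $m$ we have $O\Pi=0$, so $|p^w_m|\le C(1+m)^4\mathcal K$.

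Equation (5.6) also controls tails. A two-particle matrix element among orbitals with indices below $k$ contributes at most $Ck^8\Xi$ times its size, after integration over $z$.

For a real function $f$ on the plane, define

$$V^w[f]=\int d^2z\,\Big\langle\sum_{i\ne j}w_iw_jf(r_i-z)f(r_j-z)\Big\rangle,$$

$$\theta[f]=\iint f(r)f(r')\big(1-e^{-|r-r'|^2/2}\big),\qquad v^w[f]=\frac{V^w[f]}{\theta[f]}.$$

Let $\gamma_t$ be the normalized Gaussian of variance $t$ per coordinate. We abbreviate $V^w[\gamma_t]$ as $V^w(t)$, and likewise for $v^w$ and $\theta$. Then $\theta(t)=2t/(1+2t)$.

The pair potential in $V^w(t)$ is $\gamma_{2t}$, with pseudopotentials $t^m/[4\pi(1+t)^{m+1}]$. The bounds on $p_m^w$ therefore give

$$\Big|V^w(t)-\frac{\theta(t)}{8\pi}p_1^w\Big|\le C\mathcal K+Ct(1+t)^5\sqrt{\mathcal K\Xi}. \tag{5.7}$$

### C. Smoothing the interaction

Equation (5.7) is too weak at large $t$, where we use positivity instead. Put $\alpha=1/160$, $t\ge1$ and $k=\lceil t^{1+\alpha}\rceil+1$. Let $F$ be the average of $\gamma_t$ over a random shift $\xi$ with exponential tails on the scale $\sqrt t$. We claim that

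$$v^w(t)\ge v^w[F]-Ct^{3\alpha}\sqrt{\mathcal KV^+(k)}-O(t^{-\infty})\,\Xi. \tag{5.8}$$

Here $O(t^{-\infty})$ means smaller than every power of $1/t$.

Take independent shifts $\xi,\xi'$, and let $f=\gamma_t(\cdot-\xi)-\gamma_t(\cdot-\xi')$ and $\zeta=-\theta[f]/\theta(t)$. Both $V^w$ and $\theta$ are translation-invariant quadratic forms, so averaging over the shifts gives

$$\tfrac12\,\mathbb E\big(V^w[f]+\zeta V^w(t)\big)=\theta[F]\,\big(v^w(t)-v^w[F]\big). \tag{5.9}$$

Since $\int f=0$, we have $0\le\zeta\le C/t$ and $\theta[F]\ge\theta(t)\ge2/3$.

Let $\psi$ and $\chi$ be the LLL projections of $tf$ and $t\gamma_t$. Their norms are at most one. The LLL projection $\hat f$ of any $f$ obeys $(\mathrm{tr}\hat f)^2-\mathrm{tr}\hat f^2=\theta[f]/(2\pi)^2$. Thus $o=\psi\otimes\psi+\zeta\chi\otimes\chi$ has zero trace on antisymmetric pairs, and $\mathrm{tr}\,\psi=0$.

Shifts larger than $t^{1/2+\alpha/4}$ contribute $O(t^{-\infty})\Xi$, by Eq. (5.6). For smaller shifts, matrix elements of $\psi$ and $\chi$ involving an orbital $a\ge k$ are $O(e^{-ca/t})$. At a cost $O(t^{-\infty})\Xi$ we may therefore restrict both operators to the patch, and adjust $\psi$ and $\zeta$ to restore the two trace conditions.

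The resulting $O$ vanishes for $n_\Gamma\le1$ and obeys $\Pi O\Pi=0$. It is a positive sum of squares minus self-terms of size at most $Cn_\Gamma$. Hence $O\ge-C\sqrt{\mathcal P}$.

Next work in an eigenbasis of $\psi$. In the range of $\Pi$ each orbital is singly occupied, and the orbitals occupied by a given layer form a uniformly random subset of given size. Hoeffding's comparison theorem [13] says that a convex function of a sum sampled without replacement has mean at most that for sampling with replacement. As $\mathrm{tr}\,\psi=0$, the fourth moment of $\sum_iw_i\psi_i$ is at most $Cn_\Gamma^2$. Using also $\zeta k\le Ct^\alpha$, we get $\|O\Pi\Psi\|\le Ct^\alpha\langle\mathcal P\rangle^{1/2}$.

Splitting $\Psi$ into $\Pi\Psi$ and $(1-\Pi)\Psi$ now gives

$$\langle O\rangle\ge-Ct^\alpha\,\|(1-\Pi)\Psi\|\,\langle\mathcal P\rangle^{1/2}.$$

The LLL projection of $k\gamma_k$ is at least $c\Gamma$, so $I_k\le Ck^2V^+(k)$. Integrating over $z$, using Eq. (5.4), and dividing by $t^2$ proves Eq. (5.8).

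Let $\beta=8\alpha=1/20$ and $\Theta=\sup_{t\ge1}t^{-\beta}v^+(t)$, which is finite at fixed $n$. Use Eq. (5.7) for $t\le2$, and Eq. (5.8) with $F=\gamma_{2t}$ otherwise. Since $3\alpha+\beta(1+\alpha)/2\le\beta$, we find $\Theta\le2^{-\beta}\Theta+C\sqrt{\mathcal K\Theta}+C\Xi$. Therefore

$$V^+(t)\le Ct^\beta\,\Xi\qquad(t\ge1). \tag{5.10}$$

The middle error term in Eq. (5.8) is consequently at most $Ct^\beta\sqrt{\mathcal K\Xi}$.

### D. Reduction of $U$

We first replace the hole pairs in Eq. (2.4) by electron pairs. Let $e$ be the coherent orbital at $z$. Write the one at $z+r$ as $\tau e+\sqrt{1-\tau^2}\,e'$, with $\tau=e^{-r^2/4}$ and $e'\perp e$. Put $e_\pm=(e\pm e')/\sqrt2$ and $\varrho_e=\rho(|e\rangle\langle e|)$.

Up to a common normalization, the hole and electron pair densities are each $1-\tau^2$ times the product of the occupations of $e$ and $e'$. The electron pair density has additional terms. These are bounded by $C\tau$ times the probabilities that $e$, $e_+$ or $e_-$ is occupied in both outer layers.

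All occupations are bounded integers, and $\varrho_e$ is the electron occupation minus the hole occupation. The two pair densities therefore differ by at most

$$C\big\langle\varrho_e^2+\varrho_{e'}^2+\tau\varrho_{e_+}^2+\tau\varrho_{e_-}^2\big\rangle.$$

The overlap formula for coherent states bounds $|\langle e|T_q|e\rangle|$, $|\langle e'|T_q|e'\rangle|$ and $\sqrt\tau\,|\langle e_\pm|T_q|e_\pm\rangle|$ by $Ce^{-q^2/16}$, uniformly in $r$. By Eqs. (5.1) and (5.3), the difference integrates over $z$ to at most $C\mathcal K$. Since $\int U_d=2\pi d$, the replacement costs $O(d)\mathcal K$.

Next we use the Gaussian decomposition

$$U_d=\int_0^\infty dt\,W_d(t)\,\gamma_{2t},\qquad W_d(t)=2\sqrt{\pi/t}\,\big(1-e^{-d^2/4t}\big).$$

It gives

$$\langle U\rangle=\sum_w\int_0^\infty dt\,W^w(t)V^w(t)+O(d)\mathcal K,\qquad W^+=W_d-\tfrac14W_{2d},\quad W^\sigma=\tfrac14W_{2d}. \tag{5.11}$$

Both weights are nonnegative, because $4(1-y)\ge1-y^4$ on $[0,1]$. They satisfy

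$$\int W^w\,dt\le Cd,\qquad \int W^w\min(t,1)\,dt\le Cd^2,\qquad \int W^w\theta\,dt=c_w,$$

where $c_+=\delta$ and $c_\sigma=g$.

Put $t_0=d^{-1/24}$ and $t_1=d^{-4}$. Let $F$ be any average of $\gamma_{t_1}$ over shifts of the kind allowed in Eq. (5.8). We treat three ranges of $t$.

1. For $t_0\le t\le t_1$, apply Eq. (5.8) $O(\ln t_1)$ times. This gives $v^w(t)\ge v^w[F]-Cd^{-1/4}\sqrt{\mathcal K\Xi}-Cd^2\Xi$.
2. For $t\le t_0$, Eq. (5.7) lets us replace $V^w(t)$ by either $\theta(t)p_1^w/8\pi$ or $\theta(t)v^w(t_0)$. The error is $C\mathcal K+C\min(t,1)d^{-1/4}\sqrt{\mathcal K\Xi}$. This range carries a fraction $1-o(1)$ of $c_w$.
3. For $t>t_1$, Eq. (5.10) bounds both the contribution and the omitted weight multiplying $v^w[F]$ by $Cd^2t_1^{\beta-1/2}\Xi=Cd^{19/5}\Xi$.

Finally, $d^{7/4}\sqrt{\mathcal K\Xi}\le d^{1/4}\mathcal K+d^{13/4}\Xi$. For small $d$ and any $\lambda_+,\lambda_\sigma\in[0,\frac12]$, we conclude that

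$$\langle\mathcal H\rangle\ge(1-Cd^{1/4})\mathcal K+\sum_wc_w\Big[(1-\lambda_w)v^w[F]+\lambda_w\frac{p_1^w}{8\pi}\Big]-Cd^{13/4}p. \tag{5.12}$$

No assumption about the exciton density has been made.

## VI. LOWER BOUND ON THE EXCITON ENERGY

### A. Kinetic energy

We next bound $\mathcal K$ by a bosonic kinetic energy, retaining the sharp coefficient $D$. The bound is analogous to the Hoffmann-Ostenhof inequality [14].

Fix $\eta>0$. Choose a smooth, compactly supported radial weight $a(q)\ge0$ such that, for small $d$,

$$H_0\ge\int d^2q\,a(q)\,\rho_q^\dagger\rho_q,\qquad D_a\equiv\tfrac12\int d^2q\,a(q)\,q^2\ge(1-\eta)D.$$

Define the compactly supported probability density $G_0$ by $-D_a\nabla G_0(r)=16\,r\,a(2r)$. Let $G$ be the convolution of $\gamma_{t_1}$ with the probability density proportional to $\exp(-\sqrt{1+r^2/t_1})$. Its derivatives of order $m$ are bounded by $C_mt_1^{-m/2}G$.

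Let $P$ be the joint distribution of the electron positions and labels. Let $\tilde P$ be its convolution with $G*G_0$ in every position. We show that

$$\mathcal K\ge(1-2\eta)D\sum_i\int|\nabla_i\sqrt{\tilde P}|^2-C_\eta\,\Xi/t_1. \tag{6.1}$$

Sums over labels are understood.

Put $s_i=\nabla_i\ln\tilde P$, so that $|s_i|\le Ct_1^{-1/2}$. Let $Y_i$ be $s_i/2$, convolved with $G$ in $r_i$ and with $G*G_0$ in the other positions. Then $|Y_i|\le Ct_1^{-1/2}$, and its derivatives of each fixed positive order are $O(1/t_1)$.

Extend $T_q$ to all functions on the plane, so that $T_qf(r)T_q^\dagger=f(r-\tilde q)$, where $\tilde q$ is $q$ rotated by a right angle. Define

$$B_q=\sum_iT^{(i)}_{q/2}\,(\tilde q\cdot Y_i)\,T^{(i)}_{q/2}.$$

Since $B_q^\dagger=-B_{-q}$, positivity of $\int a\,\|(\rho_q+B_q)\Psi\|^2$ gives

$$\mathcal K\ge-\int d^2q\,a(q)\,\big\langle[\rho_{-q},B_q]+B_q^\dagger B_q\big\rangle. \tag{6.2}$$

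The holes drop out of the right side.

Consider first the terms in which both factors act on electron $i$. The commutator is $\tilde q\cdot[Y_i(r_i+\tilde q/2)-Y_i(r_i-\tilde q/2)]$. Its $q$ integral is exactly $D_a\,G_0*\nabla_i\cdot Y_i$. The expectation of this is $-\frac12D_a\int\tilde P|s_i|^2$.

The quadratic term is $|\tilde q\cdot Y_i(r_i+\tilde q/2)|^2$. Jensen's inequality and the bound on $\nabla\ln G$ show that it contributes at most $\frac14[1+O(t_1^{-1/2})]D_a\int\tilde P|s_i|^2$. These two terms give the main term of Eq. (6.1).

Each term involving two electrons $i\ne j$ has the form

$$\int d^2q\,a(q)\,\big\langle T^{(i)}_{-q/2}T^{(j)}_{q/2}\Psi,\;Z_q\,T^{(i)}_{q/2}T^{(j)}_{-q/2}\Psi\big\rangle.$$

The function $Z_q$ is either a finite difference of $Y_i$ in $r_j$ or a product of two shifted $Y$'s. It and its $q$ derivatives are $O(1/t_1)$.

Apart from a phase independent of $q$, the kernel of $T_q$ on the LLL is

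$$(2\pi)^{-1}e^{iq\cdot(r+r')/2}\,e^{-|r-r'-\tilde q|^2/4}.$$

Insert these kernels and integrate by parts five times in $q$. The oscillating factor $e^{iq\cdot(r_i-r_j)}$ produces a factor $(1+|r_i-r_j|)^{-5}$, and Gaussian decay in the other displacements remains. By the Schwarz inequality, all such terms together are at most

$$\frac C{t_1}\Big\langle\sum_{i\ne j}(1+|r_i-r_j|)^{-5}\Big\rangle\le\frac{C'}{t_1}\int_1^\infty dt\,t^{-5/2}V^+(t)\le\frac{C''\Xi}{t_1}.$$

This proves Eq. (6.1).

Now divide the plane into square cells of side $\sqrt{t_1}$, with a uniformly random offset. Let $f$ be the square root of the probability, under $\tilde P$, of the cell addresses $a_1,\dots,a_n$ and the labels. By the triangle inequality, its nearest-neighbor lattice kinetic energy is at most $t_1\sum_i\int|\nabla_i\sqrt{\tilde P}|^2$.

Choose $F$ to be $G*G_0$ convolved with the uniform density on a cell. Averaged over offsets, the weighted number of ordered pairs sharing a cell is exactly $t_1V^w[F]$. Also $\theta[F]=1-O(1/t_1)$.

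Take $\lambda_\sigma=0$ and $\lambda_+=d^{1/8}$ in Eq. (5.12). The term $\lambda_+\delta p/8\pi$, of order $d^{25/8}p$, and a vanishing fraction of $\mathcal K$ absorb all errors. We obtain $\langle\mathcal H\rangle\ge t_1^{-1}\inf H_L$, where

$$H_L=-D'\sum_i\Delta_i+\sum_{i\ne j}(g'\sigma_i\sigma_j+\delta')\,\delta_{a_ia_j}. \tag{6.3}$$

Here $\Delta$ is the Laplacian on $\mathbb Z^2$, $D'=(1-3\eta)D$, $g'/g\to1$ and $\delta'/\delta\to1$. We drop the primes in the next subsection.

### B. Lattice energy

Removing bonds lowers $H_L$. We may therefore work in independent $R\times R$ boxes with Neumann boundary conditions, as is usual for dilute Bose gases [15].

Put $n_0=d^{-5/4}$. For a box with $n\le n_0$ particles and $\ln R\le n_0$, we show that

$$H_L\ge\frac{\delta_R\,n(n-1)-gn}{R^2},\qquad \delta_R=\delta-(1+3\eta)\frac{g^2(\ln R+C)}{2\pi D}. \tag{6.4}$$

Let $\mathcal G$ be the Neumann Green function, with $-\Delta\mathcal G(\cdot,y)=\delta_y-R^{-2}$ and zero mean. Let $\mathcal A=-\Delta+R^{-2}$. We use the following standard estimates, which follow from the method of images and the Fourier series:

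- Both $|\nabla_a\mathcal G(a,y)|$ and $\mathcal A^{-1/2}(a,y)$ are at most $C/(1+|a-y|)$.
- $\mathcal G(y,y)\le C\ln2R$, and its average over $y$ is $\bar{\mathcal G}=(2\pi)^{-1}\ln R+O(1)$.

Take $f$ real and normalized, and write $\tau_i=\langle-\Delta_i\rangle$ and $\tau=\sum_i\tau_i$. The constant part of the interaction is at least $[\delta n(n-1)-gn]/R^2$. Summation by parts bounds the remainder below by $-2\sqrt{\tau\mathcal Y}$, where

$$\mathcal Y=\frac12\sum_i\Big\langle\sum_{\text{bonds }b\ni a_i}\Big|\sum_{j\ne i}(g\sigma_i\sigma_j+\delta)\nabla_b\mathcal G(\cdot,a_j)\Big|^2\Big\rangle. \tag{6.5}$$

Let $P_i$ project onto functions constant in $a_i$, and let $Q_i=1-P_i$.

The diagonal terms in Eq. (6.5) involve $\Omega(a,y)=\frac12\sum_{b\ni a}|\nabla_b\mathcal G(\cdot,y)|^2$, which satisfies $\sum_a\Omega(a,y)=\mathcal G(y,y)$. Split $f=P_iP_jf+P_iQ_jf+Q_if$. A one-particle function of mean zero has squared maximum at most $C\ln2R$ times its kinetic energy. Hence

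$$\langle\Omega(a_i,a_j)\rangle^{1/2}\le\bar{\mathcal G}^{1/2}/R+C\ln(2R)\sqrt{\tau_i+\tau_j}.$$

For the cross terms, fix $a_i$ and $b$, and put $e(y)=\nabla_b\mathcal G(\cdot,y)$. This function has mean zero. It also satisfies $|e|\le C\mathcal A^{1/2}$ as an operator inequality. To see this, apply the Schur test to $|e|^{1/2}\mathcal A^{-1/2}|e|^{1/2}$, using

$$\sum_y(1+|a-y|)^{-1}(1+|y|)^{-3/2}\le C(1+|a|)^{-1/2}.$$

The operator $e(a_j)e(a_k)$ has no matrix element within the range of $P_jP_k$. On the complement of that range, $\mathcal A_j+\mathcal A_k\le-C(\Delta_j+\Delta_k)$. Each cross term is therefore at most $(g+\delta)^2$ times

$$C\big[\tau_j+\tau_k+\sqrt{\tau_j+\tau_k}/R\big]\le C'\big[n(\tau_j+\tau_k)+1/(nR^2)\big].$$

Summing both kinds of terms gives

$$\mathcal Y\le(g+\delta)^2\Big[(1+\eta)(\bar{\mathcal G}+C)\frac{n(n-1)}{R^2}+C_\eta\big(n^3+n\ln^22R\big)\tau\Big].$$

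The coefficient of $\tau$ is $O(d^{1/4})$. Equation (6.4) now follows from $2\sqrt{\tau\mathcal Y}\le(1-\eta)D\tau+\mathcal Y/[(1-\eta)D]$, for small $\eta$ and $d$.

Taking $R=\lfloor e^{n_0}\rfloor$ in Eq. (6.4) gives $H_L\ge-n/R^2$ whenever the total number of particles is at most $n_0$. This proves (C).

To remove the restriction on $n$, we subdivide crowded boxes, a device familiar from proofs of Lieb-Thirring inequalities [16]. Put $\delta_*=\eta\delta$, and let $R_*$ be the largest power of two with $\delta_{R_*}\ge\delta_*$. We claim that, for dyadic $R\le R_*$,

$$H_L\ge\frac{\delta_*n^2}{2R^2}\qquad\text{when }n>n_0. \tag{6.6}$$

For $R=1$ this follows from $H_L\ge\delta n^2-2gn$, since $\delta n_0\gg g$.

For larger $R$, divide the box into four, with occupations $m_1,\dots,m_4$. Put $n_1=4g/\delta_*=O(1/d)$. By induction and Eq. (6.4), a sub-box has energy at least $2\delta_*m_i^2/R^2$ if $m_i\ge n_1$. Otherwise it falls short of this by at most $8gn_1/R^2$.

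If every $m_i\ge n_1$, the claim follows from $4\sum m_i^2\ge n^2$. If not, some $m_i<n/8$, and then $4\sum m_i^2\ge n^2+n^2/16$. The surplus $\delta_*n_0^2/32$ is of order $d^{1/2}$. It exceeds the total shortfall $32gn_1=O(d)$, which proves Eq. (6.6).

Equations (6.4) and (6.6) give $H_L\ge-2gn/R_*^2$ for every $n$. Hence $b\le Cg/(t_1R_*^2)$, where

$$\ln R_*=[1-O(\eta)]\,\frac{2\pi D\delta}{g^2}.$$

Letting $\eta\to0$ gives the inequality opposite to Eq. (4.5). This completes the proof of (B).

## VII. TRIPLE-LAYER GROUND STATE

We now take $\mu=s\delta/\pi$, as in (D). Occupy every orbital of the disk with the layer spinor $(\sqrt{x/2},\sqrt{1-x},\sqrt{x/2})$. This is the HF state of Ref. [3], whose energy per orbital tends to $(\delta/2\pi)(x^2-2sx)$. The exact energy per orbital is therefore at most $(\delta/2\pi)(x_s^2-2sx_s)$.

For a lower bound we use Eq. (5.12) with $F=\gamma_{t_1}$. Each $V^w[F]$ is the integral of a square, minus the self-term $n\int F^2$. The Schwarz inequality over the disk gives, as $N\to\infty$,

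$$v^\sigma[F]\ge-Cd^4N,\qquad v^+[F]\ge\Big(\frac{x^2}{2\pi}-Cd^4\Big)N. \tag{7.1}$$

With $\lambda_\sigma=0$ and $\lambda_+=d^{1/8}$, we obtain

$$\langle H\rangle/N\ge\frac{\delta}{2\pi}\big[x^2-2sx-o(1)\big].$$

Comparison with the upper bound proves that $x\to x_s$, and that $\langle\mathcal H\rangle/N=(\delta/2\pi)[x_s^2+o(1)]$.

Next take $\lambda_\sigma=0$ and $\lambda_+=\frac12$. This gives $\mathcal K\le Cd^3N$ and $p\le[4x_s^2+o(1)]N$. Taking $\lambda_\sigma=\lambda_+=\frac12$ gives $p_1^\sigma\le CdN$.

Fix a patch size $k>m$, and let $y_j$ be the filling of layer $j$ in the patch. Equation (5.5) shows that the weighted pair count in the patch integrates over $z$ to $\frac\pi2k(k-1)p_1^w+o(N)$. Averaging over the disk, of area $2\pi N$, we find

$$\overline{\langle y_1+y_3\rangle}\to x_s,\qquad \overline{\langle(y_1+y_3)^2\rangle}\le x_s^2+\frac1k+o(1),\qquad \overline{\langle(y_1-y_3)^2\rangle}\le\frac1k+o(1).$$

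By Eq. (5.4), the patch lies in the range of $\Pi$ with average probability $1-o(1)$. There $y_1+y_2+y_3=1$ and the layer wave function is symmetric. The operator in Eq. (2.8) then has the same expectation as $k\,y_jy_l/(k-1)$. Letting $k\to\infty$ last proves Eq. (2.8) and completes (D).

## VIII. CONCLUDING REMARKS

We have shown that the single-layer boundary of Ref. [3] is displaced at every $d>0$, and have found the exact leading exponent of the displacement at small $d$. The effect is specific to three layers. If only one outer layer is available, Eq. (2.4) is nonnegative, $b=0$, and the HF threshold is exact. By particle-hole conjugation, the same displacement $b(d)$ applies to the $\nu_T=2$ boundary at which the middle layer starts to fill.

At small $d$ the displacement is beyond all orders in $d/\ell$, and the interior of the triple-layer region keeps its HF fillings and local coherence. At large $d$ the displacement is only algebraically small. Two antiparallel excitons in coherent orbitals a distance $2d$ apart have energy $(\frac12+\frac1{\sqrt8}-\frac2{\sqrt5})/d+O(d^{-3})$. Thus $b>0.02/d$ for large $d$, consistent with the classical picture of Refs. [6,7].

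Statement (C) shows that at small $d$ the outer layers cannot start to fill through single excitons, biexcitons or other small clusters. The theory of Ref. [8] suggests a first-order transition into an exciton liquid, but we have not proved that $x$ jumps. Equation (2.8) establishes coherence at each fixed distance as $d\to0$. Long-range order and a charge gap at fixed $d>0$ are not established here. Our results also neglect tunneling, finite well widths and Landau-level mixing, which would be needed for a quantitative comparison with experiment.

## References

1. K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995).
2. S. Das Sarma and Y.-Z. Chou, arXiv:2610.22037.
3. C. B. Hanna and A. H. MacDonald, Phys. Rev. B **53**, 15981 (1996); arXiv:cond-mat/9605061.
4. J. Ye, arXiv:cond-mat/0402459.
5. T. Wang and Y.-H. Zhang, arXiv:2508.00058.
6. M. Sammon and B. I. Shklovskii, Phys. Rev. B **99**, 165403 (2019).
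7. Y. Slobodkin *et al.*, Phys. Rev. Lett. **125**, 255301 (2020).
8. D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).
9. C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).
10. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
11. R. M. Erdahl, Int. J. Quantum Chem. **13**, 697 (1978).
12. Q. Gao *et al.*, arXiv:2409.10619; for related bounds on flat-band stiffness, see arXiv:2506.18969.
13. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963), Theorem 4.
14. M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
15. E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).
16. D. Lundholm and J. P. Solovej, Commun. Math. Phys. **322**, 883 (2013).
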